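\documentclass[11pt]{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage[headings]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Grass}{\mathrm{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
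\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\im}{im}

\title[A classification of spherical subvarieties of flag varieties]{A classification of Levi-spherical subvarieties of flag varieties in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Levi subgroup of $\GL_N$ and let $X$ be any irreducible $L$-stable subvariety of any partial flag variety of $\GL_N$. We determine when $X$ is a spherical $L$-variety. For Schubert varieties this was done by Hodges and Lakshmibai in the Grassmannian, and by Min in all partial flag varieties of $\GL_N$. In general the spherical subvarieties move in continuous families, and they are described by forests of realized flag matroids. We also give a closed formula for the complexity of every $X$, and we prove that $X$ is normal whenever a Borel subgroup of $L$ has a dense orbit in it.
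\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The complexity $c_G(X)$ of an irreducible variety $X$ with an action of a connected reductive group $G$ is the smallest codimension of an orbit of a Borel subgroup. A normal $G$-variety of complexity zero is called spherical. Flag varieties contain many such varieties if one lets a Levi subgroup act. Let $\Fl$ be a partial flag variety of $\GL_N$, let $L=\GL_{N_1}\times\cdots\times\GL_{N_{b_L}}$ be a Levi subgroup, and let $B_L$ be a Borel subgroup of $L$.

Hodges and Lakshmibai \cite{HL18} classified the Schubert varieties in the Grassmannian that are spherical for $L$. The corresponding problem in the complete flag variety was solved, in every Lie type, by Gao, Hodges and Yong \cite{GHY24} and by Can and Saha \cite{CS23}. Gao and Hodges \cite{GH24} computed the complexity of the Schubert varieties in complete flag varieties, and of a class of Schubert varieties in partial flag varieties. Most recently, Min \cite{Min26} classified the spherical Schubert varieties in every $\Fl$ by pattern avoidance. The case of $\Fl$ itself goes back to \cite{MWZ99,Ste03}.

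Schubert varieties make up only a small part of the $L$-stable subvarieties of $\Fl$. Others are found among Richardson and positroid varieties, and every flag gives one more, the closure of its $L$-orbit. These orbits contain the moduli of arbitrary subspace arrangements, so one cannot expect to list them. This leads to three questions about an irreducible closed $L$-stable subvariety $X\subseteq\Fl$.

\begin{enumerate}[label=(\arabic*)]
\item What is the complexity of $X$?
\item Which $X$ have complexity zero?
\item Which of those are normal, and therefore spherical?
\end{enumerate}

We answer all three, with no further hypothesis on $X$, $L$ or $\Fl$.

Write $\C^N=V_1\oplus\cdots\oplus V_{b_L}$ for the decomposition into the blocks of $L$, with projections $\pi_i$. A flag $F=(F_k)$, taken together with this decomposition, is a direct sum of indecomposable summands, uniquely up to isomorphism. We call a one-dimensional summand a \emph{point}. A summand is \emph{thin} if, within it, $F_k\cap V_i$ has codimension at most one in $\pi_i(F_k)$ for all $i$ and $k$. In Section~\ref{sec:decomp} we define, by elementary linear algebra, what it means for two summands to \emph{overlap} and to be \emph{linked}. In the Grassmannian the points are the loops and coloops, and every other thin summand is a realization of a connected matroid on a set of blocks. Two of the latter overlap if they share a block. They are linked if, in addition, the shared blocks are parallel in one matroid and in series in the other.

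The \emph{overlap graph} $\Gamma(F)$ has one vertex for each indecomposable summand of dimension at least two, counted with multiplicity, and one vertex for each isomorphism class of points that occurs. Two vertices are adjacent if the summands overlap and are not isomorphic. We also attach to $F$ an integer $s(F)$, given by the closed formula \eqref{e:s}, which can be evaluated without decomposing $F$. Our main result is the following.

\begin{theorem}
\label{t:main}
Let $X$ be an irreducible closed $L$-stable subvariety of a partial flag variety of $\GL_N$. Then
\[
c_L(X)=\dim X-\dim B_L+s(F)\qquad\text{for general }F\in X.
\]
Moreover, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $X$ is a spherical $L$-variety; in particular $X$ is normal, with rational singularities.
\item $B_L$ has a dense orbit in $X$.
\item The homogeneous coordinate ring of $X$ is a multiplicity free $L$-module.
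\item $X$ is the closure of the $L$-orbit of a flag $F$ whose indecomposable summands satisfy the following five conditions.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Every summand is thin.
\item Any two non-isomorphic summands that overlap are linked.
\item The overlap graph $\Gamma(F)$ is a forest.
\item A repeated summand of dimension at least three has dimension three, occurs exactly twice, and has no neighbor in $\Gamma(F)$.
\item A repeated point has at most two neighbors in $\Gamma(F)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For the Schubert varieties considered in \cite{HL18}, the first assertion is an explicit formula whose vanishing is the subject of the main theorem of that paper (Corollary~\ref{c:schubert}). Corollary~\ref{c:grass} lists all spherical $L$-stable subvarieties of the Grassmannian. Corollary~\ref{c:clans} shows that a $\GL_p\times\GL_q$-orbit closure in the complete flag variety is spherical exactly when its clan avoids four patterns. Normality was known for torus orbit closures \cite{Whi77,CK00} and for $\GL_p\times\GL_q$-orbit closures \cite{Bri01,Bri03}. We deduce it from a result on quivers: an orbit closure of complexity zero in a representation space of an acyclic quiver is normal (Theorem~\ref{t:quiver}). We treat type A only. The implication (ii)$\Rightarrow$(i) is false in type $C_3$ (Remark~\ref{r:typeC}).

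Several of our tools come from earlier work. The study of flag configurations through their indecomposable summands follows Magyar, Weyman and Zelevinsky \cite{MWZ99}. Proposition~\ref{p:reduction} is an instance of a method of Brion \cite{Bri87} and Panyushev \cite{Pan90}. When no summand is repeated, the absence of cycles reflects the linear independence of weights in Avdeev's criterion for solvable spherical subgroups \cite{Avd11}. The proof of normality uses King's notion of stability \cite{Kin94}, determinantal semi-invariants, and a special case of the local structure theorem \cite{BLV86}.

Section~\ref{sec:prelim} collects background on spherical varieties and quivers, and one lemma on triangular matrices. In Section~\ref{sec:decomp} we study the indecomposable summands of a flag. The complexity formula is proved in Section~\ref{sec:reduction}, and the orbits of complexity zero are classified in Section~\ref{sec:class}. Section~\ref{sec:normal} establishes normality and completes the proof of Theorem~\ref{t:main}. The applications are in Section~\ref{sec:apps}.

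\section{Preliminaries}
\label{sec:prelim}

We work over $\C$, and write $x_+=\max(x,0)$.

\subsection{Spherical varieties}
Let $G$ be a connected reductive group, $B$ a Borel subgroup, and $U$ the unipotent radical of $B$. We use the following standard facts, all of which may also be found in \cite{Tim11}.

\begin{theorem}
\label{t:background}
Let $Y$ be an irreducible $G$-variety.
\begin{enumerate}[label=(\alph*)]
\item \textup{\cite{Bri86,Vin86}} If $c_G(Y)=0$, then $B$ has finitely many orbits in $Y$.
\item \textup{\cite{VK78}} If $Y$ is affine, then $c_G(Y)=0$ if and only if $\C[Y]$ is multiplicity free.
\item \textup{\cite{Pop86}} If $Y$ is affine, then $Y$ is normal if and only if $\C[Y]^U$ is integrally closed.
\item \textup{\cite{Pop86}} If $Y$ is spherical, then it has rational singularities.
\end{enumerate}
\end{theorem}

Suppose that $Y$ is affine with $c_G(Y)=0$, and let $\Lambda(Y)$ be the monoid of highest weights of $\C[Y]$. Scaling each highest weight vector to take the value $1$ at a fixed point of the dense $B$-orbit identifies $\C[Y]^U$ with the monoid algebra of $\Lambda(Y)$. Hence $Y$ is normal if $\Lambda(Y)$ is \emph{saturated}, meaning that a weight belongs to $\Lambda(Y)$ whenever a positive multiple of it does.

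If an algebraic group $H$ acts on an irreducible variety $Y$, we write $\st(H,Y)$ for the smallest dimension of a stabilizer. It is attained on a dense open set. For a closed subgroup $H\subseteq G$, both $\st(B,G/H)$ and $\st(H,G/B)$ equal the smallest dimension of a group $H\cap gBg^{-1}$. Therefore
\begin{equation}
\label{e:homog}
c_G(G/H)=\dim G/B-\dim H+\st(H,G/B).
\end{equation}

\subsection{Flag varieties and Levi subgroups}
Fix $V=\C^N=V_1\oplus\cdots\oplus V_{b_L}$, where the \emph{blocks} $V_i$ are spanned by consecutive coordinate vectors and $\dim V_i=N_i$. Let $L=\prod_i\GL(V_i)$ and let $B_L$ be its subgroup of upper triangular matrices. For $\Sigma\subseteq\{1,\ldots,b_L\}$ put $\pi_\Sigma=\sum_{i\in\Sigma}\pi_i$.

Let $\Fl$ be the variety of flags $0=F_0\subset F_1\subset\cdots\subset F_\ell=V$ with prescribed dimensions. Homogeneous coordinate rings are taken for the embedding of $\Fl$ in $\mathbb{P}(\bigotimes_k\bigwedge^{\dim F_k}V)$. The scalar matrices lie in $B_L$ and rescale the affine cone over an $L$-stable subvariety $X$. So the cone has a dense $B_L$-orbit if and only if $X$ has one, and Theorem~\ref{t:background}(b) gives the equivalence of (ii) and (iii) in Theorem~\ref{t:main}.

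\subsection{Semi-invariants of quivers}
\label{subsec:quivers}
Let $Q$ be a finite quiver without oriented cycles, with a vector space $E_v=\C^{d_v}$, possibly zero, at each vertex $v$. The group $G=\prod_v\GL(E_v)$ acts on the representation space
\[
\cR=\bigoplus_{a\colon u\to v}\Hom(E_u,E_v)
\]
by $(gy)_a=g_vy_ag_u^{-1}$. Given integers $\sigma_v$ with $\sum_v\sigma_vd_v=0$, a \emph{semi-invariant of weight $\sigma$} is a polynomial $f$ on $\cR$ with $f(gy)=\prod_v\det(g_v)^{-\sigma_v}f(y)$. Consider block matrices
\begin{equation}
\label{e:array}
\Phi(y)\colon\bigoplus_uE_u^{\oplus(\sigma_u)_+}\longrightarrow\bigoplus_vE_v^{\oplus(-\sigma_v)_+}
\end{equation}
in which each block $E_u\to E_v$ is a fixed linear combination of the paths from $u$ to $v$, evaluated at $y$. We call such a choice $\Phi$ of linear combinations an \emph{array}.

\begin{theorem}[\cite{DW00,DZ01,SVdB01}]
\label{t:det}
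The semi-invariants of weight $\sigma$ are spanned by the functions $y\mapsto\det\Phi(y)$.
\end{theorem}

Some statements of this theorem allow the two sides of \eqref{e:array} to have further summands in common. The span is the same: general arrays suffice, and for these the common summands are removed by taking a Schur complement.

\subsection{A lemma on triangular matrices}

\begin{lemma}
\label{l:triangular}
Let $m\geq1$ and $\nu=\nu'+\nu''\geq1$. Let $v_1,\ldots,v_{\nu'}\in\C^m$ and $\xi_1,\ldots,\xi_{\nu''}\in(\C^m)^*$ be general. If $g$ is upper triangular with $gv_p=t_pv_p$ and $\xi_pg=t'_p\xi_p$ for all $p$, then all the $t_p$ and $t'_p$ are equal. The invertible upper triangular $g$ with a given common value $t\neq0$ form a variety of dimension $\binom{(m-\nu)_++1}{2}$.
\end{lemma}
\begin{proof}
The last coordinate of $v_p$ and the first coordinate of $\xi_p$ are nonzero, so $t_p=g_{mm}$ and $t'_p=g_{11}$. If $\nu',\nu''\geq1$, then $\xi_1(v_1)\neq0$ gives $t_1=t'_1$.

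It remains to count the upper triangular $\varphi=g-t$ with $\varphi v_p=0$ and $\xi_p\varphi=0$, since invertibility of $g$ is a nonempty open condition. If $\nu'\geq m$, then $\varphi=0$. Otherwise the standard vectors $e_1,\ldots,e_{m-\nu'}$ together with the $v_p$ form a basis. For $r\leq m-\nu'$ the vector $\varphi(e_r)$ must lie in $\langle e_1,\ldots,e_r\rangle\cap\bigcap_p\ker\xi_p$, which has dimension $(r-\nu'')_+$. Every such choice gives an upper triangular map, because its image lies in $\langle e_1,\ldots,e_{m-\nu'}\rangle$. Summing over $r$ gives the result.
\end{proof}

\section{The decomposition of a graded flag}
\label{sec:decomp}

A \emph{graded flag} $M$ consists of a finite-dimensional space $V=V_1\oplus\cdots\oplus V_{b_L}$ and a chain $0=F_0\subseteq\cdots\subseteq F_\ell=V$. Zero blocks and repeated subspaces are allowed. We write $V_i(M)$, $F_k(M)$ and so on when $M$ has to be specified, and $\dim M=\dim V$. A \emph{morphism} is a linear map that respects every $V_i$ and every $F_k$. Idempotent endomorphisms split, so the Krull--Schmidt theorem holds, and every endomorphism of an indecomposable graded flag is a scalar plus a nilpotent. Each $F\in\Fl$ is a graded flag. Its $L$-orbit is its isomorphism class, and its stabilizer in $L$ is its automorphism group.

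\subsection{Adapted bases}
For a graded flag put
\[
K_{i,k}=F_k\cap V_i\ \subseteq\ P_{i,k}=\pi_i(F_k).
\]
These form two filtrations of $V_i$, so $V_i$ has a basis in which all of them are coordinate subspaces. The union of such bases over all $i$ is an \emph{adapted basis}. Adapted bases of the summands of a direct sum together give an adapted basis of the sum.

For a vector $e\in V_i$ of an adapted basis let $\alpha(e)$ be the least $k$ with $e\in P_{i,k}$, and $\beta(e)$ the least $k$ with $e\in K_{i,k}$. Then $\alpha(e)\leq\beta(e)$, and the multiset of pairs $(\alpha(e),\beta(e))$ in each block does not depend on the basis. If $e^*$ denotes the dual basis vector, then
\begin{equation}
\label{e:ab}
e^*(F_k)\neq0\iff k\geq\alpha(e),\qquad\qquad e\in F_k\iff k\geq\beta(e).
\end{equation}
We say that $e\in V_i$ is \emph{active} at $(i,k)$ if $\alpha(e)\leq k<\beta(e)$. The vectors active at $(i,k)$ give a basis of $P_{i,k}/K_{i,k}$. Counting basis vectors also gives
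\begin{equation}
\label{e:count}
\dim K_{i,k}-\dim P_{i,k-1}=\#\{e\in V_i\mid\alpha(e)=\beta(e)=k\}-\#\{e\in V_i\mid\alpha(e)<k<\beta(e)\}.
\end{equation}

Let $e$ and $f$ be basis vectors in the same block. By \eqref{e:ab}, the elementary map $e\otimes f^*$ is an endomorphism if and only if $\beta(e)\leq\alpha(f)$. In particular, if $e\in V_i$ has $\alpha(e)=\beta(e)=k$, then $e\otimes e^*$ splits off a one-dimensional summand. We call this a \emph{point of type $(i,k)$}. In an indecomposable graded flag of dimension at least two, every basis vector therefore has $\alpha(e)<\beta(e)$.

\begin{definition}
\label{d:linked}
Let $M$ and $M'$ be indecomposable graded flags with adapted bases.
\begin{enumerate}[label=(\alph*)]
\item $M$ is \emph{thin} if $\dim P_{i,k}(M)/K_{i,k}(M)\leq1$ for all $i$ and $k$.
\item Basis vectors $f\in V_i(M)$ and $e\in V_i(M')$, with the same index $i$, \emph{overlap} if $\alpha(f)<\beta(e)$ and $\alpha(e)<\beta(f)$. Equivalently, neither $e\otimes f^*$ nor $f\otimes e^*$ is a morphism. We say that $M$ and $M'$ \emph{overlap} if there is such a pair.
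\item Suppose that $M$ and $M'$ are thin and non-isomorphic and that they overlap. Let $(f_1,e_1),\ldots,(f_r,e_r)$ be all the overlapping pairs. We say that $M$ and $M'$ are \emph{linked} if the following holds, possibly after exchanging $M$ and $M'$. The numbers $a=\alpha(f_p)$ and $b=\beta(e_p)$ do not depend on $p$, the restrictions of $f_1^*,\ldots,f_r^*$ to $F_{b-1}(M)$ are proportional, and $e_1,\ldots,e_r$ are proportional modulo $F_a(M')$.
\end{enumerate}
\end{definition}

The condition in (c) is automatic when $r=1$. If neither $M$ nor $M'$ is a point, then they overlap if and only if both have an active vector at some common $(i,k)$.

\begin{remark}
\label{r:thin}
Let $M$ be thin and indecomposable with $\dim M\geq2$. The adapted basis of a block can be numbered $e_1,e_2,\ldots$ so that $\beta(e_p)\leq\alpha(e_{p+1})$. The subspaces $K_{i,k}$ and $P_{i,k}$ are then exactly the members of the complete flag $\langle e_1,\ldots,e_p\rangle$, and every map that is strictly upper triangular for these flags is an endomorphism. Hence this is the only complete flag of the block that is stable under $\End(M)$, and a basis is adapted exactly when it is compatible with these flags. Two adapted bases differ by an automorphism and a rescaling, so Definition~\ref{d:linked}(c) does not depend on the bases.

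This also shows how to write down every such $M$. Take a chain of subspaces in $\C^m$, $m\geq2$, that is not a direct sum along a partition of the coordinates, that is, a realization of a connected flag matroid. Define $\alpha$ and $\beta$ by \eqref{e:ab}, and distribute the coordinate vectors among the blocks so that the intervals $[\alpha(e),\beta(e))$ within each block are disjoint. The coordinate basis is then adapted and the result is thin. It is indecomposable, because an endomorphism is upper triangular and its diagonal part is again an endomorphism, hence a scalar.
\end{remark}

\begin{example}
\label{ex:two}
A graded flag with only one nonzero block is a sum of points. So an indecomposable of dimension two has one basis vector in each of two blocks $i\neq i'$. There are $a<b$ such that $F_k=0$ for $k<a$, $F_k=V$ for $k\geq b$, and $F_k$ is a fixed line contained in neither block for $a\leq k<b$. It is thin, and it is determined up to isomorphism by $\{i,i'\}$, $a$ and $b$.
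\end{example}

\subsection{Morphisms between indecomposable summands}
\label{subsec:delta}
Let $M_1,\ldots,M_q$ be pairwise non-isomorphic indecomposable graded flags. The radical of $\End(\bigoplus_jM_j)$ is $J=\bigoplus_{j,l}J_{jl}$, where $J_{jl}=\Hom(M_l,M_j)$ for $j\neq l$ and $J_{jj}$ consists of the nilpotent endomorphisms of $M_j$. Each block $V_i$ of $\bigoplus_jM_j$ is filtered by the subspaces $J^rV_i$, and these are stable under the projections to the $M_j$. So each block has an ordered basis, with every vector lying in a single $M_j$, in which $J$ is strictly upper triangular. We call this a \emph{triangular basis} and write $\prec$ for its order.

Let $\fn_{jl}$ be the span of the maps $e\otimes f^*$ with $e$ in $M_j$, $f$ in $M_l$, and $e\prec f$ in a common block. Then $J_{jl}\subseteq\fn_{jl}$. For $j\neq l$ define
\begin{align*}
\delta(M_j)&=\dim\fn_{jj}/J_{jj}=\sum_i\binom{\dim V_i(M_j)}{2}+1-\dim\End(M_j),\\
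\delta(M_j,M_l)&=\dim\fn_{jl}/J_{jl}+\dim\fn_{lj}/J_{lj}\\
&=\sum_i\dim V_i(M_j)\dim V_i(M_l)-\dim\Hom(M_j,M_l)-\dim\Hom(M_l,M_j).
\end{align*}
The first expressions show that these numbers are non-negative. The second show that they depend only on the graded flags named.

\begin{proposition}
\label{p:delta}
Let $M$ and $M'$ be non-isomorphic indecomposable graded flags.
\begin{enumerate}[label=(\alph*)]
\item $\delta(M)=0$ if and only if $M$ is thin.
\item If $M$ is a point, then $\delta(M,M')$ is the number of vectors in an adapted basis of $M'$ that overlap it.
\item $\delta(M,M')=0$ if and only if $M$ and $M'$ do not overlap.
\item If $M$ and $M'$ are thin, then $\delta(M,M')=1$ if and only if they are linked.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a triangular basis, and suppose that $K_{i,k}(M)\neq P_{i,k}(M)$. Among the triangular basis vectors in $V_i(M)$, let $x$ be the first that is not in $F_k(M)$, and let $z$ be the last with $z^*(F_k(M))\neq0$. Then $K_{i,k}(M)$ contains those that precede $x$, and $P_{i,k}(M)$ lies in the span of those up to $z$. Hence $x\preceq z$, and if $x=z$ then $\dim P_{i,k}(M)/K_{i,k}(M)=1$. The map $x\otimes z^*$ does not preserve $F_k(M)$.

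\noindent (a): If $\delta(M)=0$, then every strictly upper triangular map is an endomorphism. This forces $x=z$ above, so $M$ is thin. If $M$ is thin, then Remark~\ref{r:thin} gives $\delta(M)\leq0$, the case of a point being trivial.

\noindent (b): Let $M$ have type $(i,k)$. Then $\Hom(M,M')\cong K_{i,k}(M')$, and $\Hom(M',M)$ is dual to $V_i(M')/P_{i,k-1}(M')$. So $\delta(M,M')=\dim P_{i,k-1}(M')-\dim K_{i,k}(M')$. Now apply \eqref{e:count}, noting that $M'$ is not a point of type $(i,k)$.

\noindent (c): Each non-overlapping pair of adapted basis vectors in a common block gives an elementary morphism in one direction or the other. So $\delta(M,M')=0$ if $M$ and $M'$ do not overlap. Suppose that they do. By (b) we may assume that neither is a point, so both have an active vector at some $(i,k)$. Take $x\preceq z$ in $M$ and $x'\preceq z'$ in $M'$ as above. Then $x\prec z'$ or $x'\prec z$, since otherwise $z'\prec x\preceq z\prec x'\preceq z'$. So one of $x\otimes z'^*$ and $x'\otimes z^*$ is strictly upper triangular. Neither respects $F_k$, and hence $\delta(M,M')>0$.

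\noindent (d): $(\Leftarrow)$ In the notation of Definition~\ref{d:linked}, write $f_p^*=\lambda_p\eta$ on $F_{b-1}(M)$ and $e_p\equiv\lambda'_pu$ modulo $F_a(M')$. Let $\varphi=\sum_pt_p\,e_p\otimes f_p^*$ with $\sum_pt_p\lambda_p\lambda'_p=0$. For $k<a$ the map $\varphi$ vanishes on $F_k(M)$. For $k\geq b$ its image lies in $F_k(M')$. For $a\leq k<b$ it sends $F_k(M)$ into $F_a(M')$. So these $\varphi$ form a space of morphisms of dimension at least $r-1$. Together with the elementary morphisms of the non-overlapping pairs, this gives $\delta(M,M')\leq1$. Equality follows from (c).

$(\Rightarrow)$ By Remark~\ref{r:thin} the triangular basis is adapted. After exchanging $M$ and $M'$ if necessary, every strictly upper triangular map from $M'$ to $M$ is a morphism, while $\Hom(M,M')$ is a hyperplane in the space of strictly upper triangular maps from $M$ to $M'$. Of the two elementary maps attached to a pair of basis vectors, one is strictly upper triangular and the other is not a morphism. So the overlapping pairs $(f_p,e_p)$ are exactly those whose coordinate $t_p$ occurs in the equation $\sum_pc_pt_p=0$ of the hyperplane, and all $c_p$ are nonzero.

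Let $v\in F_k(M)$, and let $\xi$ be a linear form vanishing on $F_k(M')$. The form $\varphi\mapsto\xi(\varphi v)$ vanishes on the hyperplane. Hence
\begin{equation}
\label{e:prop}
\bigl(f_p^*(v)\,\xi(e_p)\bigr)_p\ \text{ is a multiple of }\ (c_p)_p.
\end{equation}
For general $v$ and $\xi$, the $p$th entry on the left is nonzero exactly when $\alpha(f_p)\leq k<\beta(e_p)$. So these nonempty intervals are all equal, say to $[a,b)$. Taking $k=b-1$ and fixing a general $\xi$ in \eqref{e:prop} shows that the $f_p^*$ are proportional on $F_{b-1}(M)$. Taking $k=a$ and fixing a general $v$ shows that the $e_p$ are proportional modulo $F_a(M')$.
\end{proof}

\subsection{The level graph}
Let $M$ be a graded flag. A set $\Sigma$ of blocks \emph{separates} $F_k$ if $\pi_\Sigma(F_k)\subseteq F_k$. These sets are closed under complement and intersection, so the minimal nonempty ones partition the set of blocks. We call them the \emph{parts} of $F_k$. The set $\{i\}$ is a part if and only if $K_{i,k}=P_{i,k}$.

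The \emph{level graph} $\cG(M)$ has as vertices the pairs $(i,k)$ with $K_{i,k}\neq P_{i,k}$. We join $(i,k)$ to $(i',k)$ if $i\neq i'$ lie in the same part of $F_k$. We join $(i,k-1)$ to $(i,k)$ if $P_{i,k-1}\not\subseteq K_{i,k}$, that is, if some adapted basis vector is active at both.

A connected component $C$ of $\cG(M)$ is \emph{diagonal} if its vertex set has the form $\{i,i'\}\times\{a,\ldots,b-1\}$ and the subspaces $K_{i,k}$, $P_{i,k}$, $K_{i',k}$, $P_{i',k}$ are independent of $k$ for $a\leq k<b$. In that case put $\omega(C)=\dim P_{i,a}/K_{i,a}$. For every other component put $\omega(C)=1$. Finally, define
\begin{equation}
\label{e:s}
s(M)=\sum_{C}\omega(C)+\sum_{i=1}^{b_L}\sum_{k=1}^{\ell}\binom{(\dim K_{i,k}-\dim P_{i,k-1})_++1}{2},
\end{equation}
where $C$ runs over the components of $\cG(M)$.

\begin{example}
Let $L=\GL_2\times\GL_2$, and let $\Fl$ be the five-dimensional variety of flags $\C v\subset\ker\xi\subset\C^4$. Write $v=v_1+v_2$ and $\xi=\xi_1+\xi_2$, and assume that all four terms are nonzero. Then $K_{i,1}=0$, $P_{i,1}=\C v_i$, $K_{i,2}=V_i\cap\ker\xi_i$ and $P_{i,2}=V_i$, so the double sum in \eqref{e:s} vanishes. If $\xi_1(v_1)\neq0$, the level graph is a $4$-cycle and $s=1$. If $\xi_1(v_1)=0$, it consists of two disjoint edges and $s=2$. Since $\dim B_L=6$, Theorem~\ref{t:main} says that $\Fl$ is spherical, and so is the divisor obtained as the closure of the flags of the second kind.
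\end{example}

\begin{lemma}
\label{l:components}
Let $M=\bigoplus_jM_j^{\oplus m_j}$, with the $M_j$ indecomposable and pairwise non-isomorphic and all $m_j\geq1$. On the indices $j$ with $\dim M_j\geq2$, consider the equivalence relation generated by overlapping. Its classes correspond bijectively to the components of $\cG(M)$. A component $C$ is diagonal if and only if its class is a single index $j$ such that $\dim M_j=2$ and $M_j$ overlaps no point among the $M_l$. In that case $\omega(C)=m_j$.
\end{lemma}
\begin{proof}
We first show that $\cG(M_j)$ is connected when $\dim M_j\geq2$. It is nonempty; let $C$ be a component. The vertices at which a given adapted basis vector of $M_j$ is active lie in one component. Let $\pi$ be the coordinate projection onto the span of the vectors that are active in $C$. Fix $k$, and let $\Sigma=\{i\mid(i,k)\in C\}$, which is a union of parts of $F_k(M_j)$. The maps $\pi$ and $\pi_\Sigma$ agree on $\bigoplus_iP_{i,k}$ modulo $\bigoplus_iK_{i,k}$, and $F_k(M_j)$ lies between these two spaces. So $\pi$ preserves $F_k(M_j)$. Thus $\pi$ is a nonzero idempotent endomorphism, hence the identity, and $C$ is the whole graph.

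The spaces $K_{i,k}$ and $P_{i,k}$ are additive in direct sums, and $\Sigma$ separates $F_k(M)$ if and only if it separates every $F_k(M_j)$. Hence $\cG(M)$ has the same vertices and the same components as the union of the graphs $\cG(M_j)$. Two of these graphs share a vertex if and only if the summands overlap. This gives the bijection.

Suppose that $M_j$ is as in Example~\ref{ex:two} and overlaps no $M_l$ with $l\neq j$. Its component is $\{i,i'\}\times\{a,\ldots,b-1\}$. No basis vector $e$ of $M$ in block $i$ or $i'$ has $\alpha(e)$ or $\beta(e)$ strictly between $a$ and $b$, since such a vector would belong to a different $M_l$ and would overlap $M_j$. So the component is diagonal, and $\omega=m_j$.

Conversely, let $C=\{i,i'\}\times\{a,\ldots,b-1\}$ be diagonal. Then no basis vector in block $i$ or $i'$ has $\alpha$ or $\beta$ strictly between $a$ and $b$. If $j$ is in the class of $C$, every basis vector of $M_j$ therefore lies in block $i$ or $i'$ and has $(\alpha,\beta)=(a,b)$. So $F_k(M_j)$ is zero for $k<a$ and is the whole space for $k\geq b$. For the remaining $k$ it is the graph of an isomorphism $V_i(M_j)\to V_{i'}(M_j)$, which does not depend on $k$ because the $F_k(M_j)$ are nested. As $M_j$ is indecomposable, it has dimension two. By Example~\ref{ex:two} the class has only one element. A point overlapping $M_j$ would have $\alpha$ strictly between $a$ and $b$, so there is none.
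\end{proof}

\section{Reductions and the complexity formula}
\label{sec:reduction}

Fix $F\in\Fl$ and write
\[
F=\bigoplus_{j=1}^qM_j\otimes E_j,\qquad n_j=\dim M_j,\qquad m_j=\dim E_j\geq1,
\]
where the $M_j$ are pairwise non-isomorphic indecomposables and the $E_j$ are vector spaces. In the notation of Section~\ref{subsec:delta}, put
\[
R=\prod_j\GL(E_j),\qquad\cJ=\bigoplus_{j,l}J_{jl}\otimes\Hom(E_l,E_j)\ \subseteq\ \cN=\bigoplus_{j,l}\fn_{jl}\otimes\Hom(E_l,E_j).
\]
The radical of $\End(F)$ is $\cJ$, so the stabilizer of $F$ in $L$ is $H=R\ltimes(1+\cJ)$. Let $W$ be the $R$-module $\cN/\cJ$.

Let $S_j\subseteq\GL(E_j)$ be a Borel subgroup if $n_j=1$, a maximal torus if $n_j=2$, and the group of scalars if $n_j\geq3$. In each case $S_j$ is conjugate to the stabilizer of $n_j$ general complete flags in $E_j$. Put $S=\prod_jS_j$.

\begin{proposition}
\label{p:reduction}
We have $\st(H,L/B_L)=\st(S,W)$.
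\end{proposition}
\begin{proof}
Each block of $V$ is the ordered sum of the spaces $e\otimes E_j$, where $e$ runs through the triangular basis of that block and $M_j$ is the summand containing $e$. This defines a parabolic subgroup of $L$ with unipotent radical $1+\cN$ and Levi factor $\prod_j\GL(E_j)^{n_j}$, in which $R$ is embedded diagonally. Let $\mathcal{B}$ be the variety of Borel subgroups of this Levi factor. The open orbit of the parabolic subgroup in $L/B_L$ is isomorphic to $(1+\cN)\times\mathcal{B}$. Here $1+\cJ$ acts by left multiplication on the first factor, while $R$ acts by conjugation on both.

For each $r\geq1$ choose an $R$-stable complement $W_r$ to $(\cJ\cap\cN^r)+\cN^{r+1}$ in the power $\cN^r$, and identify $W$ with $\bigoplus_rW_r$. Then $\cN=\cJ\oplus W$, and both projections preserve every $\cN^r$. For $x\in\cJ$ and $w\in W$ we have $(1+x)(1+w)=1+(x+w)+xw$, and $xw$ modulo $\cN^{r+1}$ depends only on $x+w$ modulo $\cN^r$. Solving successively modulo the powers of $\cN$ shows that multiplication is an $R$-equivariant isomorphism of varieties
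\[
(1+\cJ)\times(1+W)\longrightarrow1+\cN.
\]
So every $H$-orbit in $(1+\cN)\times\mathcal{B}$ meets $(1+W)\times\mathcal{B}$, and the stabilizer in $H$ of a point of the latter is its stabilizer in $R$. Hence $\st(H,L/B_L)=\st(R,W\times\mathcal{B})$. This equals $\st(S,W)$, because the stabilizer in $R$ of a general point of $\mathcal{B}$ is conjugate to $S$.
\end{proof}

We record the $S$-module $W$ in a multigraph $\cH$. It has $m_j$ vertices for each $j$ with $n_j=2$, and one vertex for every other $j$. The vertices with $n_j\geq2$ are called \emph{toric}; they index the coordinates $t_x$ of the torus $\prod_{n_j\geq2}S_j$. If $M_j$ and $M_l$ are both points, then $\fn_{jl}=J_{jl}$ by Proposition~\ref{p:delta}. Therefore $W$ is a direct sum of $S$-modules of the following two kinds, and we draw one edge for each of them.
\begin{enumerate}[label=(\arabic*)]
\item A line with character $t_x/t_y$ gives an edge between the toric vertices $x$ and $y$. This is a loop if $x=y$.
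\item For a point $M_j$, a copy of $E_j$ twisted by $t_x^{-1}$, or of $E_j^*$ twisted by $t_x$, gives an edge between $j$ and the toric vertex $x$.
\end{enumerate}
Put $\overline{m}_j=m_j$ if $n_j\geq3$ and $\overline{m}_j=1$ otherwise. For $j\neq l$, the number of edges between a given vertex belonging to $j$ and a given vertex belonging to $l$ is
\begin{equation}
\label{e:edges}
\overline{m}_j\,\overline{m}_l\,\delta(M_j,M_l).
\end{equation}
If $n_j\geq3$, there are $m_j^2\,\delta(M_j)$ loops at the vertex of $j$. If $n_j\leq2$, then $M_j$ is thin, so no edge has both ends among the vertices of $j$.

For a point $M_j$ let $\nu_j$ be the degree of its vertex. Let $\cyc(\cH)$ be the number of edges, minus the number of vertices, plus the number of components. It is non-negative, and it vanishes if and only if $\cH$ is a forest, without loops or multiple edges.

\begin{proposition}
\label{p:formula}
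We have $\st(B_L,LF)=s(F)$, and
\begin{equation}
\label{e:orbit}
c_L(LF)=\cyc(\cH)+\sum_{n_j\geq3}\frac{(m_j-1)\bigl((n_j-2)m_j-2\bigr)}{2}+\sum_{n_j=1}\ \sum_{r=2}^{m_j}(\nu_j-r)_+.
\end{equation}
\end{proposition}
\begin{proof}
An element of $S$ fixes a general vector of $W$ if and only if two conditions hold. First, $t_x=t_y$ for every edge of the first kind. Second, for each point $M_j$, its component in $S_j$ has $\nu_j$ general vectors and covectors as eigenvectors, with the eigenvalues $t_x$ given by the edges at $j$. By Lemma~\ref{l:triangular}, these conditions can be met for given $(t_x)$ exactly when $t_x$ is constant on each component of $\cH$. In that case the solutions in $S_j$ have dimension $\binom{(m_j-\nu_j)_++1}{2}$, and this is also correct when $\nu_j=0$. So if $\kappa$ is the number of components of $\cH$ that contain a toric vertex, then
\begin{equation}
\label{e:stSW}
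\st(S,W)=\kappa+\sum_{n_j=1}\binom{(m_j-\nu_j)_++1}{2}.
\end{equation}

We compare this with \eqref{e:s}. Let $M_j$ be a point of type $(i,k)$. By Proposition~\ref{p:delta}(b), $\nu_j=\sum_{l\neq j}m_l\,\delta(M_j,M_l)$ is the number of adapted basis vectors $e\in V_i$ of $F$ with $\alpha(e)<k<\beta(e)$. So $m_j-\nu_j=\dim K_{i,k}-\dim P_{i,k-1}$ by \eqref{e:count}. If no point of type $(i,k)$ occurs, then this difference of dimensions is at most zero. Hence the sum in \eqref{e:stSW} is the double sum in \eqref{e:s}.

Next consider the classes of Lemma~\ref{l:components}. By \eqref{e:edges} and Proposition~\ref{p:delta}(c), for $j\neq l$ every vertex of $j$ is adjacent to every vertex of $l$ if $M_j$ and $M_l$ overlap, and none is otherwise. The summands that overlap a point of type $(i,k)$ all have a vector active at $(i,k)$, so they belong to one class. Therefore different classes lie in different components of $\cH$. The vertices of one class lie in a single component, unless the class is a single $j$ with $n_j=2$ and $M_j$ overlaps no point. In that case they are $m_j$ isolated vertices. By Lemma~\ref{l:components}, $\kappa=\sum_C\omega(C)$. With Proposition~\ref{p:reduction} this proves the first assertion.

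For the second, we have $\dim L/B_L=\dim\cN+\sum_jn_j\binom{m_j}{2}$ and $\dim H=\dim\cJ+\sum_jm_j^2$. So \eqref{e:homog} reads
\[
c_L(LF)=\dim W+\sum_j\left(n_j\binom{m_j}{2}-m_j^2\right)+\st(S,W).
\]
Let $\varepsilon$ be the number of edges of the first kind, so that $\dim W=\varepsilon+\sum_{n_j=1}m_j\nu_j$, and let $\theta$ be the number of toric vertices. The $j$th term of the middle sum is $-\binom{m_j+1}{2}$ if $n_j=1$, and it is $-m_j$ if $n_j=2$. If $n_j\geq3$, it is one less than the corresponding term of \eqref{e:orbit}. Moreover
\[
m\nu-\binom{m+1}{2}+\binom{(m-\nu)_++1}{2}=\sum_{r=1}^m(\nu-r)_+,\qquad\cyc(\cH)=\varepsilon-\theta+\kappa+\sum_{n_j=1}(\nu_j-1)_+.
\]
Substituting these identities and \eqref{e:stSW} gives \eqref{e:orbit}.
\end{proof}

\begin{corollary}
\label{c:formula}
Let $X\subseteq\Fl$ be an irreducible closed $L$-stable subvariety. The function $s$ attains its minimum over $X$ on a dense open subset, and for $F$ in this subset
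\[
c_L(X)=\dim X-\dim B_L+s(F).
\]
\end{corollary}
\begin{proof}
For every $F\in X$ we have $s(F)=\st(B_L,LF)\geq\st(B_L,X)$. Equality holds exactly when $LF$ meets the dense open subset of $X$ on which the stabilizers in $B_L$ have minimal dimension.
\end{proof}

\section{Classification}
\label{sec:class}

We keep the notation of Section~\ref{sec:reduction}. Every term of \eqref{e:orbit} is non-negative, and the classification amounts to deciding when all of them vanish.

\begin{theorem}
\label{t:orbits}
The orbit $LF$ has complexity zero if and only if $F$ satisfies conditions \textup{(S1)--(S5)} of Theorem~\ref{t:main}.
\end{theorem}
\begin{proof}
For $n_j\geq3$, the $j$th term of the first sum in \eqref{e:orbit} is zero if $m_j=1$ or $(n_j,m_j)=(3,2)$, and it is positive otherwise. For $n_j=1$, the $j$th term of the second sum is zero if and only if $m_j=1$ or $\nu_j\leq2$. So $c_L(LF)=0$ if and only if the following three statements hold.
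\begin{enumerate}[label=(\arabic*)]
\item $\cH$ is a forest, without loops or multiple edges.
\item If $n_j\geq3$ and $m_j\geq2$, then $(n_j,m_j)=(3,2)$.
\item If $n_j=1$ and $m_j\geq2$, then $\nu_j\leq2$.
\end{enumerate}

\noindent $(\Rightarrow)$ Since $\cH$ has no loops, $\delta(M_j)=0$ whenever $n_j\geq3$. Summands with $n_j\leq2$ are always thin, so Proposition~\ref{p:delta}(a) gives (S1). Since $\cH$ has no multiple edges, the numbers \eqref{e:edges} are at most one. By Proposition~\ref{p:delta}(c) and (d), this gives (S2). It also shows that a summand with $\overline{m}_j\geq2$ overlaps no other $M_l$, and together with (2) this is (S4). It follows that $\Gamma(F)$ is obtained from $\cH$ by doubling the isolated vertices with $(n_j,m_j)=(3,2)$. So (1) gives (S3), and (3) gives (S5).

\noindent $(\Leftarrow)$ By (S1), $\cH$ has no loops. By (S2) and (S4), the number \eqref{e:edges} is one if $M_j$ and $M_l$ overlap, and it is zero otherwise. So $\Gamma(F)$ is again obtained from $\cH$ by doubling some isolated vertices. Now (S3), (S4) and (S5) give (1), (2) and (3).
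\end{proof}

A variety with a dense $B_L$-orbit has exactly one dense $L$-orbit. So $F\mapsto\overline{LF}$ is a bijection from the isomorphism classes of flags in $\Fl$ that satisfy (S1)--(S5) to the irreducible closed $L$-stable subvarieties of complexity zero.

\section{Normality}
\label{sec:normal}

We first treat quivers, in the notation of Section~\ref{subsec:quivers}. Let $E=\bigoplus_vE_v$, let $\cE$ be the union of the standard ordered bases of the $E_v$, and let $B\subseteq G$ be the subgroup of upper triangular matrices. A weight is an element $\mu\in\Z^{\cE}$. It is dominant if it weakly decreases along the basis of each $E_v$. A highest weight vector of weight $\mu$ in $\C[\cR]$ is a function $f$ with $f(by)=\mu(b)^{-1}f(y)$ for all $b\in B$.

Fix a dominant $\mu$ and a positive integer $m\geq\max_e|\mu_e|$. Let $E^{\geq t}=\bigoplus_vE_v^{\geq t}$ be the span of the $e\in\cE$ with $\mu_e\geq t$, which is stable under $B$. Every graded subspace $Z\subseteq E$ can be moved by $B$ to a unique coordinate subspace $\C^I$ with $I\subseteq\cE$. We put
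\begin{equation}
\label{e:deg}
\deg_\mu Z=\sum_{e\in I}\mu_e=\sum_{t=1-m}^{m}\dim(Z\cap E^{\geq t})-m\dim Z.
\end{equation}
A point $y\in\cR$ is \emph{$\mu$-semistable} if $\deg_\mu E=0$ and $\deg_\mu Z\leq0$ for every subrepresentation $Z$ of $y$. It is \emph{$\mu$-stable} if, in addition, $\deg_\mu Z<0$ whenever $Z\neq0,E$. Both properties are preserved by $B$.

\begin{lemma}
\label{l:necessary}
If a highest weight vector $f\in\C[\cR]$ of weight $\mu$ does not vanish at $y$, then $y$ is $\mu$-semistable.
\end{lemma}
\begin{proof}
Let $Z$ be a subrepresentation. Acting by $B$, we may assume that $Z=\C^I$. Some monomial of $f$ in the matrix entries is nonzero at $y$. The entry in column $e$ and row $e'$ has weight $\chi_e-\chi_{e'}$, where the $\chi_e$ are the unit vectors of $\Z^{\cE}$. If this entry is nonzero at $y$ and $e\in I$, then $e'\in I$. Since $\mu$ is a sum of the weights of such entries, $\sum_{e\in I}\mu_e\leq0$, with equality for $I=\cE$.
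\end{proof}

Suppose that $\deg_\mu E=0$. Choose, for all vertices $u,v$ and all $1-m\leq t\leq m$ and $1\leq p\leq m$, a linear combination of the paths from $u$ to $v$, trivial paths included. Such an array $\Phi$ gives a map
\[
\bigoplus_u\bigoplus_{t=1-m}^mE_u^{\geq t}\longrightarrow\bigoplus_vE_v^{\oplus m}
\]
for each $y\in\cR$. The two sides have the same dimension by \eqref{e:deg}. Let $D_\Phi(y)$ be the determinant. It will be important that the vector space of arrays depends only on $Q$ and $m$.

\begin{lemma}
\label{l:span}
If $\deg_\mu E=0$, the functions $D_\Phi$ span the space of highest weight vectors of weight $\mu$ in $\C[\cR]$.
\end{lemma}
\begin{proof}
Replacing $y$ by $by$ composes the map above with $b$ on the target and with $b^{-1}$ on the source. A basis vector $e$ occurs $m$ times in the target and $\mu_e+m$ times in the source, so $D_\Phi(by)=\mu(b)^{-1}D_\Phi(y)$.

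Conversely, let $f$ be a highest weight vector of weight $\mu$. Enlarge $Q$ by adding, for each $v$ and $t$, a vertex of dimension $d_{v,t}=\dim E_v^{\geq t}$ with a single arrow to $v$. A representation of the new quiver is a pair $(y,\iota)$ with $\iota=(\iota_{v,t}\colon\C^{d_{v,t}}\to E_v)$. Taking the wedge product of the columns of each $\iota_{v,t}$ gives a vector $\psi(\iota)$ in the $G$-module
\[
\mathbb{V}=\bigotimes_v\Bigl((\det E_v)^{-m}\otimes\bigotimes_t\textstyle\bigwedge^{d_{v,t}}E_v\Bigr).
\]
If $\iota^0$ consists of the inclusions of the $E_v^{\geq t}$, then $\psi(\iota^0)$ is a highest weight vector of weight $\mu$. By complete reducibility there is a $G$-linear map $\Theta\colon\mathbb{V}\to\C[\cR]$ that sends it to $f$. The function $\widehat f(y,\iota)=\Theta(\psi(\iota))(y)$ is a semi-invariant of the new quiver, of weight $1$ at the new vertices and $-m$ at the old ones. Apply Theorem~\ref{t:det} to $\widehat f$ and set $\iota=\iota^0$.
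\end{proof}

The next proposition is a converse to Lemma~\ref{l:necessary}. Its proof rests on the observation that, in complexity zero, a point can only be stable for a strictly dominant weight.

\begin{proposition}
\label{p:sufficient}
Let $y\in\cR$ with $c_G(Gy)=0$, and let $\mu$ be dominant. If $y$ is $\mu$-semistable, then some highest weight vector of weight $\mu$ does not vanish identically on $Gy$.
\end{proposition}
\begin{proof}
Choose non-negative integers $\hgt(v)$ that strictly decrease along the arrows of $Q$, and put $\hgt(\mu)=\sum_v\hgt(v)\deg_\mu E_v$. For each $c\geq1$ the sum of the $E_v$ with $\hgt(v)<c$ is a subrepresentation, so $\sum_{\hgt(v)\geq c}\deg_\mu E_v\geq0$. Summing over $c$ gives $\hgt(\mu)\geq0$. We use induction on $\dim E$ and, for fixed $\dim E$, on $\hgt(\mu)$. If $\dim E\leq1$, then $\mu=0$ and the constant function $1$ will do. Let $\dim E\geq2$.

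\noindent\textbf{Case 1}: $y$ is not $\mu$-stable. Acting by $B$, we may assume that $y$ has a subrepresentation $\C^I\neq0,E$ of degree zero. Let $y'$ be the representation on $\C^I$, and $y''$ the quotient representation on $\C^{\cE\setminus I}$. Let $G',G''$ be the corresponding groups, and $\mu',\mu''$ the restrictions of $\mu$, which are dominant. Clearly $y'$ is $\mu'$-semistable. If $Z$ is a subrepresentation of $y''$, then $\C^I\oplus Z$ is a subrepresentation of $y$ of degree $\deg_{\mu''}Z$. So $y''$ is $\mu''$-semistable.

The stabilizer $P$ of $\C^I$ in $G$ contains a Borel subgroup $B_1$ of $G$, and the image of $B_1$ in $G'\times G''$ is a Borel subgroup. By Theorem~\ref{t:background}(a), $B_1$ has finitely many orbits in $Py$. The natural map $Py\to G'y'\times G''y''$ is equivariant and surjective. Hence $G'y'$ and $G''y''$ have complexity zero.

By induction and Lemma~\ref{l:span}, used with the same $m$ for $\mu'$ and $\mu''$, there are $g'\in G'$ and $g''\in G''$ such that $\Phi\mapsto D_\Phi(g'y')$ and $\Phi\mapsto D_\Phi(g''y'')$ are nonzero polynomials on the space of arrays. Choose $\Phi$ at which neither vanishes, and let $g=g'\oplus g''$. Since $\C^I$ is a subrepresentation of $gy$, the matrix defining $D_\Phi(gy)$ is block triangular, and
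\[
D_\Phi(gy)=\pm D_\Phi(g'y')\,D_\Phi(g''y'')\neq0.
\]

\noindent\textbf{Case 2}: $y$ is $\mu$-stable. We claim that an endomorphism $\varphi$ of $y$ that preserves every $E^{\geq t}$ is a scalar. If not, then after subtracting an eigenvalue we may assume that $\ker\varphi$ and $\im\varphi$ are proper nonzero subrepresentations. For each $t$,
\[
\dim E^{\geq t}\leq\dim(\ker\varphi\cap E^{\geq t})+\dim(\im\varphi\cap E^{\geq t}).
\]
By \eqref{e:deg} this gives $0=\deg_\mu E\leq\deg_\mu\ker\varphi+\deg_\mu\im\varphi<0$, a contradiction.

Let $G_y$ be the stabilizer of $y$, and let $P_\mu\supseteq B$ be the stabilizer of the subspaces $E^{\geq t}$. By the claim, $G_y\cap P_\mu$ is the one-dimensional group of scalars. By \eqref{e:homog}, $G_y$ has a dense orbit in $G/B$, and the scalars act trivially there. Therefore
\[
\dim G/B\leq\dim G_y-1\leq\dim G/P_\mu.
\]
So $P_\mu=B$, which means that $\mu$ strictly decreases along the basis of each $E_v$.

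Some arrow $a\colon u\to v$ has $y_a\neq0$, since otherwise a non-scalar diagonal matrix would contradict the claim. Let $e$ be the first basis vector of $E_u$ and $e'$ the last basis vector of $E_v$. The entry of the matrix of $a$ in column $e$ and row $e'$ is a highest weight vector $f_0$ of weight $\rho=\chi_e-\chi_{e'}$, and it does not vanish identically on $Gy$. The weight $\mu-\rho$ is dominant, because $\mu$ is strictly dominant and $u\neq v$. We have $\deg_{\mu-\rho}E=0$, and every subrepresentation $Z\neq0,E$ satisfies
\[
\deg_{\mu-\rho}Z\leq\deg_\mu Z+1\leq0.
\]
So $y$ is $(\mu-\rho)$-semistable, and $\hgt(\mu-\rho)<\hgt(\mu)$. By induction some highest weight vector $f_1$ of weight $\mu-\rho$ does not vanish identically on $Gy$. As $Gy$ is irreducible, $f_0f_1$ has the required property.
\end{proof}

\begin{theorem}
\label{t:quiver}
An orbit closure $Y=\overline{Gy}$ of complexity zero in a representation space of a quiver without oriented cycles is normal.
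\end{theorem}
\begin{proof}
We show that $\Lambda(Y)$ is saturated. Let $k\mu\in\Lambda(Y)$ with $k\geq1$, so that $\mu$ is dominant. By complete reducibility, a highest weight vector of weight $k\mu$ in $\C[Y]$ lifts to one in $\C[\cR]$, and this is nonzero at some $y_1\in Gy$. By Lemma~\ref{l:necessary}, $y_1$ is $k\mu$-semistable, and hence $\mu$-semistable. Proposition~\ref{p:sufficient} gives $\mu\in\Lambda(Y)$.
\end{proof}

When all $d_v=1$, this is a theorem of Chindris \cite{Chi09}, who also argues by saturation. The cases in which $\cR$ itself has complexity zero are classified in \cite{MR25}. The hypothesis on the complexity cannot be omitted, by an example of Zwara \cite{Zwa03}.

\begin{theorem}
\label{t:normal}
An irreducible closed $L$-stable subvariety $X\subseteq\Fl$ with $c_L(X)=0$ is normal.
\end{theorem}
\begin{proof}
The non-normal locus of $X$ is closed and $L$-stable. If it is nonempty, it contains a flag $F$ fixed by the diagonal torus. So it suffices to show that $X$ is normal near such an $F$. Write $V_i=\bigoplus_kV_{i,k}$ with $F_k=\bigoplus_i\bigoplus_{l\leq k}V_{i,l}$, and put
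\[
\fa=\bigoplus_i\bigoplus_{k<l}\Hom(V_{i,k},V_{i,l}),\qquad\cR=\bigoplus_{i\neq i'}\bigoplus_{k<l}\Hom(V_{i,k},V_{i',l}),\qquad G=\prod_{i,k}\GL(V_{i,k}).
\]
Then $\cR$ is a representation space, with group $G$, of a quiver without oriented cycles. The map $g\mapsto gF$ identifies $1+\fa+\cR$ with an open neighborhood $\Omega$ of $F$ in $\Fl$. Since $\fa\cR\subseteq\cR$, the map
\[
(1+\fa)\times\cR\longrightarrow\Omega,\qquad(u,y)\longmapsto u(1+y)F
\]
is an isomorphism. Under it, $1+\fa\subseteq L$ acts by left multiplication on the first factor, and $G\subseteq L$ acts by conjugation on both. Hence $X\cap\Omega\cong(1+\fa)\times Y$ for an irreducible closed $G$-stable subvariety $Y\subseteq\cR$.

If $B$ is a Borel subgroup of $G$, then $B\ltimes(1+\fa)$ is a Borel subgroup of $L$ that preserves $\Omega$. It has a dense orbit in $X\cap\Omega$, so $B$ has a dense orbit in $Y$. By Theorem~\ref{t:quiver}, $Y$ is normal, and therefore so is $X\cap\Omega$.
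\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The formula is Corollary~\ref{c:formula}. The equivalence of (i) and (ii) follows from Theorem~\ref{t:normal} and Theorem~\ref{t:background}(d). That of (ii) and (iii) was noted in Section~\ref{sec:prelim}. That of (ii) and (iv) follows from Theorem~\ref{t:orbits} and the paragraph after it.
\end{proof}

\begin{remark}
\label{r:typeC}
Theorem~\ref{t:normal} does not extend to all Lie types, even for tori (compare \cite{CK00}). The big cell of the Lagrangian Grassmannian of $\C^6$ is the space of symmetric $3\times3$ matrices, on which the maximal torus acts by $x_{ij}\mapsto t_it_jx_{ij}$. The threefold
\[
x_{22}=x_{13}=0,\qquad x_{11}x_{23}^2=x_{33}x_{12}^2
\]
has a dense torus orbit. It is singular along the divisor $x_{12}=x_{23}=0$, so it is not normal.
\end{remark}

\section{Spherical subvarieties of the Grassmannian, and clans}
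\label{sec:apps}

Let $\Fl=\Grass_{d,N}$, so that $\ell=2$ and a flag is a single subspace $F_1$. Points overlap nothing, and every other adapted basis vector has $(\alpha,\beta)=(1,2)$. By Remark~\ref{r:thin}, a thin indecomposable of dimension at least two is a subspace $U\subseteq\C^\Sigma$ with connected matroid, where $\Sigma$ is a set of at least two blocks. Two of these are isomorphic if they have the same $\Sigma$ and differ by a rescaling of the coordinates. Recall that elements of $\Sigma$ are \emph{parallel} if their coordinate functions are proportional on $U$, and \emph{in series} if their coordinate vectors are proportional modulo $U$. Theorem~\ref{t:main} now takes the following form.

\begin{corollary}
\label{c:grass}
The spherical $L$-stable subvarieties of $\Grass_{d,N}$ are the closures of the $L$-orbits of those subspaces that are direct sums of points and of subspaces $U_1\subseteq\C^{\Sigma_1},\ldots,U_q\subseteq\C^{\Sigma_q}$ as above, subject to the following conditions.
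\begin{enumerate}[label=(\roman*)]
\item The graph joining $j$ and $l$ when $\Sigma_j\cap\Sigma_l\neq\emptyset$ and $U_j\not\cong U_l$ is a forest.
\item For each edge $\{j,l\}$, the elements of $\Sigma_j\cap\Sigma_l$ are parallel in one of $U_j,U_l$ and in series in the other.
\item If $U_j\cong U_l$ with $j\neq l$ and $|\Sigma_j|\geq3$, then $|\Sigma_j|=3$ and $\Sigma_p\cap\Sigma_j=\emptyset$ for all $p\neq j,l$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $L=\GL_2\times\GL_1^6$, $\Sigma_1=\{1,2,3,4\}$ and $\Sigma_2=\{1,5,6,7\}$, and let $U_1$ and $U_2$ be general planes. The orbit closure of $U_1\oplus U_2$ in $\Grass_{4,8}$ is spherical, of dimension $\dim B_L-1=8$. The cross-ratios of $U_1$ and $U_2$ are invariants of the orbit. So we obtain a two-parameter family of spherical subvarieties, none of which is a torus orbit closure.
\end{example}

We now return to the setting of \cite{HL18}. Let $X(w)\subseteq\Grass_{d,N}$ be an $L$-stable Schubert variety, where $w$ is a $d$-element subset of $\{1,\ldots,N\}$. Stability means that $w$ consists of the last $h_i$ indices of the $i$th block for each $i$, for some integers $h_i$. Put $g_i=N_i-h_i$. As in \cite{HL18} we assume that $w$ is \emph{reduced}, that is, $g_1\geq1$ and $h_{b_L}\geq1$. Write
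\[
g_{<i}=g_1+\cdots+g_{i-1},\qquad h_{>i}=h_{i+1}+\cdots+h_{b_L},\qquad\tau(x,y)=\sum_{r=1}^x\min(r,y).
\]

\begin{corollary}
\label{c:schubert}
If $w$ is reduced and $b_L\geq3$, then
\[
c_L(X(w))=1+\sum_{i<j}g_ih_j-\sum_i\bigl(\tau(h_i,g_{<i})+\tau(g_i,h_{>i})\bigr).
\]
\end{corollary}
\begin{proof}
Write $V_i=A'_i\oplus A_i$, where $A_i$ is spanned by the coordinate vectors indexed by $w$. A general point of $X(w)$ is the graph of a map $\bigoplus_jA_j\to\bigoplus_iA'_i$ whose components $A_j\to A'_i$ are general for $i\leq j$ and zero for $i>j$. So $\dim X(w)=\sum_{i\leq j}g_ih_j$. The space $K_{i,1}$ is isomorphic to the kernel of $A_i\to\bigoplus_{p<i}A'_p$, and $V_i/P_{i,1}$ is isomorphic to the cokernel of $\bigoplus_{j>i}A_j\to A'_i$. Their dimensions are $(h_i-g_{<i})_+$ and $(g_i-h_{>i})_+$. These are the quantities that enter \eqref{e:s} for $k=1$ and $k=2$.

A nonzero component $A_j\to A'_i$ puts $i$ and $j$ in the same part. As $g_1$ and $h_{b_L}$ are positive, the blocks $1$ and $b_L$ are in the same part, and every other block is in the same part as one of them. So the level graph is connected. It is not diagonal, because $b_L\geq3$. The result follows from Corollary~\ref{c:formula} and the identities
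\[
\binom{N_i+1}{2}=\binom{g_i+1}{2}+\binom{h_i+1}{2}+g_ih_i,\qquad\binom{x+1}{2}-\binom{(x-y)_++1}{2}=\tau(x,y).\qedhere
\]
\end{proof}

For $b_L\geq3$, the main theorem of \cite{HL18} is the list of the cases in which this expression vanishes.

Finally, let $L=\GL_p\times\GL_q$ and let $\Fl$ be the complete flag variety. The orbits are indexed by \emph{clans} \cite{Yam97}. A clan is a partial matching of $\{1,\ldots,N\}$ by arcs, with a sign at each unmatched position. It is written as a word in which the two ends of an arc carry the same number. The corresponding flag is the direct sum of one two-dimensional indecomposable with $(\alpha,\beta)=(a,b)$ for each arc $a<b$, and one point of type $(1,k)$ or $(2,k)$ for each sign $+$ or $-$ in position $k$.

\begin{corollary}
\label{c:clans}
A $\GL_p\times\GL_q$-orbit closure in the complete flag variety is spherical if and only if its clan avoids the patterns $1221$, $123123$, $12{+}12$ and $12{-}12$.
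\end{corollary}
\begin{proof}
All summands are thin and none is repeated, so only (S2) and (S3) are in question. A sign overlaps an arc exactly when it lies beneath it. There is then a single overlapping pair, so the two are linked. Two arcs overlap exactly when they cross or are nested.

For crossing arcs $a<a'<b<b'$, let $M$ be the arc $(a',b')$ and $M'$ the arc $(a,b)$. Then $F_{b-1}(M)$ and $V(M')/F_{a'}(M')$ are one-dimensional, so the arcs are linked. For nested arcs $a<a'<b'<b$, the inner arc has $F_a=0$, and its subspace $F_{b-1}$ is the whole plane. So Definition~\ref{d:linked}(c) fails in either order. Thus (S2) says that the clan avoids $1221$.

The graph $\Gamma(F)$ is the intersection graph of the intervals spanned by the arcs and the signs. An interval graph is chordal, so it is a forest if and only if it has no triangle. When no arcs are nested, a triangle consists of three pairwise crossing arcs, or of a sign beneath two crossing arcs. These are the three remaining patterns.
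\end{proof}

\end{document}
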